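# Minimal violated sets and a short proof of the condensed Schubert expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberhardt proved that a condensed configuration of a matroid without loops or coloops determines every valuative or covaluative invariant, through an explicit expansion in Schubert matroids. His proof relies on Hampe's expansion of Bergman fans, Ferroni's transfer of that expansion to base polytopes, and Panzer's factorization of its coefficients. We give a short proof of the full theorem that uses none of these. It rests on one observation: at any point of the hypersimplex, a nonempty union of minimal sets violating their rank inequalities again violates its rank inequality.

## 1. The theorem

Throughout, $M$ is a matroid without loops or coloops on a finite set $E\neq\varnothing$, with rank function $r$. A set $S$ is *cyclic* if $M|S$ has no coloops, that is, if $S$ is a union of circuits. Unions and closures of cyclic sets are cyclic. Let $\mathcal Z$ be the set of cyclic flats of $M$. It contains $\varnothing$ and $E$.

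**Condensations.** A *condensation* is a partition of $\mathcal Z$ into blocks of constant cardinality and rank such that, for all blocks $B,C$, the number
$$A(B,C)=\#\{X\in B: X\subseteq Y\}$$
is the same for every $Y\in C$. The *condensed configuration* consists of the matrix $A$ and the cardinality and rank labels of the blocks. When the blocks are ordered by their cardinality labels, $A$ is unitriangular, so it is invertible over $\mathbb Z$.

Write $B<C$ if $B\ne C$ and $A(B,C)>0$. A *block chain* is a sequence $\mathbf B=(\{\varnothing\}=B_0<\dots<B_k=\{E\})$. Put
$$\lambda(\mathbf B)=\prod_{i=1}^k\bigl(-A^{-1}(B_{i-1},B_i)\bigr).$$

**Schubert matroids.** Let $\mathbf X=(\varnothing=X_0\subsetneq\dots\subsetneq X_k=E)$ be a chain in $\mathcal Z$. Rank and nullity increase strictly along it. Hence there is a unique matroid $\mathrm{Sch}_{\mathbf X}$ on $E$ whose cyclic flats are the $X_i$, with ranks $r(X_i)$ [BdM]. Up to isomorphism it depends only on the pairs $(|X_i|,r(X_i))$.

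Every block chain $\mathbf B$ admits a chain $\mathbf X$ with $X_i\in B_i$, chosen downwards from $E$. So the labels of $\mathbf B$ determine a matroid $\mathrm{Sch}_{\mathbf B}\cong\mathrm{Sch}_{\mathbf X}$ up to isomorphism.

**Invariants.** Let $P(N)$ be the base polytope of a matroid $N$, and $P(N)^\circ$ its relative interior. Let $\Phi$ be an isomorphism invariant of matroids with values in an abelian group. It is *valuative* if, for matroids $N_j$ on a common ground set and integers $a_j$,
$$\sum_j a_j\mathbf 1_{P(N_j)}=0\quad\Longrightarrow\quad\sum_j a_j\Phi(N_j)=0.$$
It is *covaluative* if the same holds with $P(N_j)^\circ$ in place of $P(N_j)$. These standard definitions are equivalent to the ones by matroid subdivisions; see [DF, Theorem 3.5] and [F, Section 2.3].

**Theorem** (Eberhardt [E2]). *Let $c(M)$ be the number of connected components of $M$. For every condensation of $M$, every valuative invariant $\Phi$ and every covaluative invariant $\Psi$,*
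$$\Phi(M)=\sum_{\mathbf B}\lambda(\mathbf B)\,\Phi(\mathrm{Sch}_{\mathbf B}),\tag{1}$$
$$\Psi(M)=(-1)^{c(M)-1}\sum_{\mathbf B}\lambda(\mathbf B)\,\Psi(\mathrm{Sch}_{\mathbf B}),\tag{2}$$
*where the sums run over all block chains. The condensed configuration also determines $c(M)$. It therefore determines every valuative or covaluative invariant of $M$.*

## 2. Earlier work and what is new

Eberhardt [E1] showed that a condensed configuration determines the Tutte polynomial. Bonin and Kung [BK, Theorem 7.3] showed that the uncondensed configuration determines Derksen's $\mathcal G$-invariant, which Derksen and Fink [DF] had proved universal among valuative invariants.

The only proof of the full theorem that I know is the one in [E2]. It starts from three results.

1. Hampe [H, Theorem 3.12] expands the Bergman fan of $M$ in those of the matroids $\mathrm{Sch}_{\mathbf X}$. The coefficients come from the Möbius function of an auxiliary lattice whose elements are chains of cyclic flats.
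2. Ferroni [F, Theorem 5.2] transfers this expansion to base polytopes.
3. Panzer [P, Proposition 3.6] factors the coefficients into Möbius values of $\mathcal Z$.

Together these give identity (4) below, which Eberhardt then sums over blocks. In related work, Ashraf [A] evaluates Hampe's chain sum at points of the hypersimplex, but refers to Hampe for the essential cancellation. Derksen and Fink [DF] and Fink, Shaw and Speyer [FSS] obtain other Schubert expansions, over chains of subsets or of flats, from identities between polyhedral cones.

**What is new** is the direct proof of (4) in Lemmas 1 and 2. One use of submodularity and one inclusion–exclusion replace all three results above. No fans, cone decompositions or lattices of chains occur, and the coefficients arise already factored. No Schubert expansion or universality theorem is assumed. The passage to blocks and the reduction of (2) to (1) follow [E2], with the former shortened to one matrix identity.

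Beyond the definitions and elementary matroid theory, the proof of (1) uses only Edmonds' description of the base polytope [Ed]. With $x(S)=\sum_{e\in S}x_e$ and $\Delta=\{x\in[0,1]^E: x(E)=r(E)\}$, it reads
$$P(M)=\{x\in\Delta: x(S)\le r(S)\text{ for all }S\subseteq E\}.$$

## 3. Proof for valuative invariants

Fix $x\in\Delta$ and put $f(S)=x(S)-r(S)$. Call $S\subseteq E$ *violated* if $f(S)>0$. Let $\mathcal D$ be the family of inclusion-minimal violated sets. If $x$ is the indicator vector of a set, then $\mathcal D$ consists of the circuits in that set. The first lemma says that the members of $\mathcal D$ behave like circuits for every $x$.

**Lemma 1.** *The closure of a union of one or more members of $\mathcal D$ is a violated cyclic flat.*

*Proof.* Let $D\in\mathcal D$. A coloop $e$ of $M|D$ would give $f(D\setminus e)=f(D)+1-x_e>0$, contrary to minimality. So $D$ is cyclic, and the closure in question is a cyclic flat.

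If $U$ is violated and $D\not\subseteq U$, then $f(U\cap D)\le0$ by minimality of $D$. Submodularity of $r$ gives
$$f(U\cup D)\ \ge\ f(U)+f(D)-f(U\cap D)\ >\ 0.$$
By induction, every nonempty union of members of $\mathcal D$ is violated. Taking the closure preserves rank, so it cannot decrease $f$. ∎

In particular, if some set is violated, then some cyclic flat is. As $x$ was arbitrary, this recovers the familiar description
$$P(M)=\{x\in\Delta: x(X)\le r(X)\text{ for all }X\in\mathcal Z\}.\tag{3}$$

Write $[\,\cdot\,]$ for the truth value, $1$ or $0$, of a statement. Let $\zeta$ be the $\mathcal Z\times\mathcal Z$ matrix $\zeta(X,Y)=[X\subseteq Y]$, and let $\mu=\zeta^{-1}$ be the Möbius function. Thus $\mu(Y,Y)=1$, and $\mu(X,Y)=0$ unless $X\subseteq Y$. For our fixed $x$ and $Y\in\mathcal Z$, put
$$h(Y)=[\,Y\text{ is not violated}\,],\qquad u(Y)=[\,\text{no subset of }Y\text{ is violated}\,].$$

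**Lemma 2.** *For every nonempty $Y\in\mathcal Z$,*
$$u(Y)=-h(Y)\sum_{X\in\mathcal Z,\ X\subsetneq Y}u(X)\,\mu(X,Y).$$

*Proof.* If $Y$ is violated, both sides vanish. Otherwise we must show that $\sum_{X\in\mathcal Z}u(X)\mu(X,Y)=0$.

For $\mathcal S\subseteq\mathcal D$, let $W_{\mathcal S}$ be the closure of $\bigcup\mathcal S$. By Lemma 1, $W_{\mathcal S}$ is a cyclic flat that is either violated or, when $\mathcal S=\varnothing$, empty. In both cases $W_{\mathcal S}\ne Y$. For every $X\in\mathcal Z$, since $X$ is a flat,
$$u(X)=\prod_{D\in\mathcal D}\bigl(1-[D\subseteq X]\bigr)=\sum_{\mathcal S\subseteq\mathcal D}(-1)^{|\mathcal S|}\,\zeta(W_{\mathcal S},X).$$
As $\zeta\mu$ is the identity matrix,
$$\sum_{X\in\mathcal Z}u(X)\mu(X,Y)=\sum_{\mathcal S\subseteq\mathcal D}(-1)^{|\mathcal S|}\,[W_{\mathcal S}=Y]=0.\qquad∎$$

*Proof of (1).* Apply Lemma 2 repeatedly, starting at $Y=E$ and stopping at $u(\varnothing)=1$. This gives
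$$u(E)=\sum_{\mathbf X}\ \prod_{i=1}^k\bigl(-\mu(X_{i-1},X_i)\,h(X_i)\bigr),$$
summed over all chains $\mathbf X=(\varnothing=X_0\subsetneq\dots\subsetneq X_k=E)$ in $\mathcal Z$.

By Edmonds' description, $u(E)=\mathbf 1_{P(M)}(x)$. By (3) applied to $\mathrm{Sch}_{\mathbf X}$, we have $\prod_i h(X_i)=\mathbf 1_{P(\mathrm{Sch}_{\mathbf X})}(x)$. All these polytopes lie in $\Delta$, and $x\in\Delta$ was arbitrary. Hence
$$\mathbf 1_{P(M)}=\sum_{\mathbf X}\Bigl(\prod_{i=1}^k-\mu(X_{i-1},X_i)\Bigr)\mathbf 1_{P(\mathrm{Sch}_{\mathbf X})}.\tag{4}$$

To pass to blocks, let $Q(B,X)=[X\in B]$. The definition of a condensation says exactly that $Q\zeta=AQ$. Therefore $Q\mu=A^{-1}Q$, that is,
$$\sum_{X\in B}\mu(X,Y)=A^{-1}(B,C)\qquad\text{for all }Y\in C.\tag{5}$$

Apply $\Phi$ to (4), and group the chains $\mathbf X$ by their block chains $\mathbf B$. The coefficient of $\Phi(\mathrm{Sch}_{\mathbf B})$ is
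$$\sum_{X_0\in B_0,\ \dots,\ X_k\in B_k}\ \prod_{i=1}^k\bigl(-\mu(X_{i-1},X_i)\bigr),$$
because tuples that are not chains contribute zero. Sum over $X_0,X_1,\dots,X_{k-1}$ in this order. By (5), summing over $X_{i-1}$ replaces the $i$th factor by the constant $-A^{-1}(B_{i-1},B_i)$. Since $B_k=\{E\}$, the result is $\lambda(\mathbf B)$. ∎

## 4. Covaluative invariants and the sign

We use three classical facts.

- For a matroid $N$ on $E$, $\dim P(N)=|E|-c(N)$ [FS, Proposition 2.4].
- The Euler characteristic $\chi$ respects linear relations among indicator functions of finite unions of polytopes. To see this, triangulate the sets simultaneously and count simplices.
- For a lattice polytope $P$ and positive integers $t$, the number of lattice points in $tP$ is a polynomial in $t$ of degree $\dim P$ (Ehrhart's theorem; see [BR, Chapter 3]).

*Proof of (2).* We need the classical Euler relation for polytopes:
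$$\sum_j a_j\mathbf 1_{P_j}=0\quad\Longrightarrow\quad\sum_j a_j(-1)^{\dim P_j}\mathbf 1_{P_j^\circ}=0.\tag{6}$$
For completeness, here is a proof. Fix a point $x$ and a sufficiently small closed cube $K$ centred at $x$. If $x\notin P_j$, then $P_j\cap K$ is empty. If $x$ is on the relative boundary of $P_j$, then $P_j\cap\partial K$ is a topological ball. If $x\in P_j^\circ$, then $P_j\cap\partial K$ is a sphere of dimension $\dim P_j-1$, which is empty when $P_j$ is a point. In all three cases,
$$\chi(P_j\cap K)-\chi(P_j\cap\partial K)=(-1)^{\dim P_j}\mathbf 1_{P_j^\circ}(x).$$
The left side respects linear relations among the $\mathbf 1_{P_j}$, so (6) follows.

By (6), the invariant $N\mapsto(-1)^{c(N)-1}\Psi(N)$ is valuative. The components of a matroid without loops or coloops are disjoint nonempty cyclic flats. Each $\mathrm{Sch}_{\mathbf B}$ is such a matroid and its cyclic flats form a chain, so $c(\mathrm{Sch}_{\mathbf B})=1$. Applying (1) to this valuative invariant gives (2). ∎

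*The condensed configuration determines $c(M)$.* For each positive integer $t$, the invariant
$$\#\bigl(tP(N)\cap\mathbb Z^E\bigr)=\sum_{z\in\mathbb Z^E}\mathbf 1_{P(N)}(z/t)$$
is linear in $\mathbf 1_{P(N)}$, hence valuative. By (1), the condensed configuration determines its value on $M$ for every $t$. It therefore determines the degree $|E|-c(M)$ of this polynomial in $t$. Since $|E|$ is the largest cardinality label, it determines $c(M)$. This completes the proof of the theorem. ∎

**Sources of the techniques.** The inequality in Lemma 1 is the standard uncrossing argument for submodular functions, as in [Ed]. Expanding a product over minimal elements, as in Lemma 2, is the device behind Rota's crosscut theorem [R]. The identity $Q\zeta=AQ$ is the usual description of an equitable partition [GR, Section 9.3]. Its consequence (5) is Eberhardt's condensed Möbius lemma, reproved here in one line. The use of (6) to pass to covaluations is as in [DF], [F] and [E2].
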